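\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Egr}{E_{\mathrm{gr}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}

\title[Curvature trees from the Poincar\'e lemma]{Non-flat parabolic geometries with essential automorphisms from the Poincar\'e lemma}
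\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a simpler proof of Erickson's theorem producing infinite families of non-flat regular normal parabolic geometries with essential automorphisms on closed manifolds. Under the hypotheses of that theorem, the equation prescribing the curvature turns out to be linear. The Poincar\'e lemma solves it on the open cell of the flat model, and the closed examples are quotients of a punctured vector space by a diagonal matrix. This bypasses Erickson's two general existence theorems for homogeneous geometries, of which we also give short proofs.
\end{abstract}

\maketitle

\section{Introduction}
A group of conformal transformations is called \emph{essential} when it leaves no metric of the conformal class invariant. The notion extends to all parabolic geometries, with sections of a bundle of scales taking the place of metrics \cite{Alt}. In real rank one it is very restrictive. Ferrand \cite{Ferrand} and Obata \cite{Obata} proved that the round sphere is the only closed Riemannian example, and Frances \cite{FrancesRankOne} obtained the corresponding rigidity for all rank one models.

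In higher rank, essentiality does not even force flatness. Closed counterexamples were found by Frances \cite{Frances} for conformal structures and by Case, Curry, and Matveev \cite{CCM} for CR structures. Erickson \cite{Erickson} then gave a construction for general parabolic models. It starts from a suitable lowest weight vector $\Omega$ in the kernel of the Kostant Laplacian, together with two commuting flows fixing $\Omega$, one of them a contraction. It yields infinitely many distinct geometries on $S^1\times S^{n-1}$ with curvature $\Omega$ and an essential flow. Using this construction, Aldape \cite{Aldape} found closed non-flat essential examples for every Yamaguchi-nonrigid model with simple group of real rank at least three.

Our aim is a simpler proof of Erickson's result \cite[Theorem 4.2 and Proposition 4.6]{Erickson}, which appears with unchanged hypotheses as Theorem \ref{main} below. The original proof, the only one we know of in this generality, begins with the symmetry group. Following Kruglikov and The \cite{KT}, it deforms a Lie bracket by $\Omega$ and verifies the Jacobi identity. It then integrates an ideal, shows that certain subgroups are closed, assembles a group extension from a factor set, and identifies the resulting homogeneous space through the structure of solvable groups. This produces a homogeneous geometry, the \emph{curvature tree}, whose quotients are told apart using Hammerl's holonomy formula \cite{Hammerl}.

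We begin with the connection instead. The contraction is used in \cite{Erickson} only for the quotients, but it also forces the values of $\Omega$ to generate an \emph{abelian} subalgebra $\fu$ that inserts trivially into $\Omega$. Consequently, on the open set $G_-P$ of the model group, the form
\[\omega=g^{-1}\dd g+g^{-1}Ag\]
has the required curvature as soon as the $\fu$-valued one-form $A$ solves a linear equation $\dd A=\Phi$ with $\Phi$ closed. The two flows remain those of the flat model, so they are linear, and holonomy is a line integral of $A$. None of the steps listed in the previous paragraph is needed. The construction occupies Section \ref{linear}, the main theorem is deduced in Section \ref{essential}, and Section \ref{example} writes out an example.

The existence theorems \cite[Theorems 3.4 and 3.5]{Erickson} also cover curvature trees without a contraction. Although we do not use them, we give short proofs of both, in full generality, in Section \ref{general}.

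Several ingredients are borrowed. Dividing by a contraction that commutes with the essential flow is the idea of \cite{Frances}, also used in \cite{CCM,Erickson}. The use of holonomy to separate the quotients is from \cite{Erickson}, where $\fu$ occurs as the holonomy algebra. The cancellation of nonlinear terms is analogous to the familiar one for pp-waves and Kerr--Schild metrics, and passing from Lie algebra cocycles to groups through equivariant forms goes back to van Est \cite{vanEst}. Section \ref{general} keeps Erickson's ideal and choice of simple root, but replaces the factor set by a quotient of a semidirect product. That standard device is applied to homogeneous parabolic geometries by Gregorovi\v{c} and Zalabov\'a \cite{GZ}, who also construct homogeneous examples from lowest weight vectors.

\section{Preliminaries}
The standard facts recalled here can be found in \cite{CS} and \cite[Chapter VI]{Knapp}. Simply connected spaces are understood to be connected.

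\subsection{Parabolic model geometries}
Let $G$ be a real semisimple Lie group and $P$ a parabolic subgroup, with $G/P$ connected. Write $\fg=\fg_-\oplus\fg_0\oplus\fp_+$ for the decomposition given by a grading element $\Egr$, and $P=G_0P_+$ for the corresponding decomposition of $P$. The exponential map is a diffeomorphism from $\fg_-$ to a subgroup $G_-$, and multiplication identifies $G_-\times P$ with an open subset $G_-P$ of $G$. Put $n=\dim\fg_-$.

Fix a Cartan involution $\theta$ and a maximal abelian subspace $\fa$ of its $(-1)$-eigenspace, with $\Egr\in\fa$. Let $\Delta$ be the set of restricted roots, and let $\Delta^+$ be a positive system containing $\Delta^+(\fp_+)=\{\nu\in\Delta:\nu(\Egr)>0\}$. The nilpotent algebra $\fb_-=\bigoplus_{\nu\in\Delta^+}\fg_{-\nu}$ is generated by the $\fg_{-\nu}$ with $\nu$ simple, and $\exp$ maps it diffeomorphically onto a closed subgroup of $G$.

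We denote the Killing form by $\langle\cdot,\cdot\rangle$, set $X^\flat=\langle X,\cdot\rangle$, and write $\nu^\sharp\in\fa$ for the dual of $\nu\in\fa^*$. For nonzero $Y\in\fg_\nu$, we have $\theta Y\in\fg_{-\nu}$ and
\begin{equation}\label{coroot}
[Y,\theta Y]=\langle Y,\theta Y\rangle\,\nu^\sharp\neq0.
\end{equation}

\subsection{Cartan geometries}
A \emph{Cartan geometry} of type $(G,P)$ is a principal $P$-bundle $\mathscr{G}$ with a $P$-equivariant $\fg$-valued one-form $\omega$ that reproduces the generators of the $P$-action and is an isomorphism on each tangent space. Its \emph{curvature} is $\dd\omega+\frac12[\omega,\omega]$, which $\omega$ turns into a function $\mathscr{G}\to\Lambda^2(\fg/\fp)^*\otimes\fg$. Over a connected base, an automorphism of $(\mathscr{G},\omega)$ is determined by its value at one point of $\mathscr{G}$.

Let $\omega_G$ be the left Maurer--Cartan form. For $G$-valued functions $g,h$ on a manifold, the product rule reads $(gh)^*\omega_G=\Ad_{h^{-1}}g^*\omega_G+h^*\omega_G$. For a $\fg$-valued one-form $A$, the gauge transform $\omega=g^*\omega_G+\Ad_{g^{-1}}A$ satisfies
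\begin{equation}\label{gauge}
\dd\omega+\tfrac12[\omega,\omega]=\Ad_{g^{-1}}\big(\dd A+\tfrac12[A,A]\big).
\end{equation}

\subsection{Curvature restrictions}
Let $\ker(\square)_+$ be the space of $\Omega\in\Lambda^2(\fg/\fp)^*\otimes\fg$ of positive homogeneity that are killed by both the Lie algebra differential $\partial$ of $\fg_-$ and the Kostant codifferential $\partial^*$. A geometry is \emph{regular} if its curvature has positive homogeneity and \emph{normal} if its curvature is killed by $\partial^*$. Both conditions are $P$-invariant, so they hold whenever the curvature takes a value in $\ker(\square)_+$ on each fiber.

We view $\Omega\in\ker(\square)_+$ as an alternating map on $\fg$ that kills $\fp$, write $\im\Omega$ for the span of its values, and set
\begin{gather*}
K=\mathrm{Stab}_{G_0}(\Omega),\qquad Q=G_-K,\qquad \fq=\fg_-\oplus\fk,\\
\rad\Omega=\{X\in\fq:\Omega(X,\cdot)=0\}.
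\end{gather*}
Note that $K$ preserves $\im\Omega$. For all $X,Y,Z\in\fq$,
\begin{equation}\label{cocycle}
\sum_{\mathrm{cyclic}}\Big([X,\Omega(Y,Z)]+\Omega(X,[Y,Z])\Big)=0.
\end{equation}
Indeed, this says $\partial\Omega=0$ when $X,Y,Z\in\fg_-$, and it says $(X\cdot\Omega)(Y,Z)=0$ when $X\in\fk$.

It is convenient to name the hypotheses of \cite[Theorems 3.5 and 4.2]{Erickson}.

\begin{definition}
A nonzero $\Omega\in\ker(\square)_+$ is \emph{admissible} if it is a lowest weight vector, so that $\fb_-\cap\fg_0\subseteq\fk$, and has the form
\[\Omega=\sum_i\eta_{\beta,i}^\flat\wedge\eta_{\gamma,i}^\flat\otimes\eta_{\zeta,i},\qquad \eta_{\beta,i}\in\fg_\beta,\quad\eta_{\gamma,i}\in\fg_\gamma,\quad\eta_{\zeta,i}\in\fg_\zeta,\]
where $\beta,\gamma\in\Delta^+(\fp_+)$ and $\zeta\in\Delta\setminus(\Delta^+(\fp_+)\cup\{-\beta,-\gamma\})$. Its \emph{weight} is $\tau=\beta+\gamma+\zeta$. A \emph{contracting element} for $\Omega$ is an element $\dot c_0\in\ker\tau$ with $\nu(\dot c_0)>0$ for all $\nu\in\Delta^+(\fp_+)$.
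\end{definition}

For admissible $\Omega$, we have $\ker\tau\subseteq\fk$ and $\fb_-\subseteq\fq$, and
\begin{equation}\label{support}
\fg_{-\nu}\subseteq\rad\Omega\quad\text{for all }\nu\in\Delta^+\setminus\{\beta,\gamma\}.
\end{equation}

\begin{lemma}\label{negative}
If $\Omega$ is admissible, then $\zeta$ is a negative root.
\end{lemma}
\begin{proof}
Otherwise $\fg_{-\zeta}\subseteq\fb_-\cap\fg_0\subseteq\fk$. For nonzero $Y\in\im\Omega$, this gives $[Y,\theta Y]\in\im\Omega\subseteq\fg_\zeta$, contradicting \eqref{coroot}.
\end{proof}

\subsection{Essential automorphisms}
Let $\lambda:G_0\to\R_+$ be a homomorphism, and write $\lambda_*=\langle Z,\cdot\rangle$ with $Z$ in the center of $\fg_0$. If $\ad_Z$ acts by a nonzero real scalar on every $G_0$-irreducible component of $\fp_+$, then the principal $\R_+$-bundle $\mathscr{G}/\ker(\lambda)P_+$ is called a \emph{bundle of scales}. Its global sections correspond to exact Weyl structures. As in \cite[Definition 2.12]{Erickson}, an automorphism is \emph{essential} if it preserves no global section of any bundle of scales.

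\begin{lemma}\label{scale}
Let $a=\exp t(\alpha^\sharp+R)$, where $t\neq0$, $\alpha\in\Delta^+(\fp_+)$, and $R\in[\fg_0,\fg_0]$. An automorphism $\varphi$ with $\varphi(y)=ya$ for some $y\in\mathscr{G}$ is essential.
\end{lemma}
\begin{proof}
Take $\lambda$ and $Z$ defining a bundle of scales. On its fiber through the image of $y$, the map $\varphi$ is multiplication by $\lambda(a)=e^{t\langle Z,\alpha^\sharp\rangle}$, so it suffices to show that $\langle Z,\alpha^\sharp\rangle\neq0$. Since $Z$ commutes with $\fa$, it has an eigenvector $Y\in\fg_\alpha$, with real eigenvalue $r\neq0$. Then $\langle Z,[Y,\theta Y]\rangle=r\langle Y,\theta Y\rangle$, and \eqref{coroot} gives $\langle Z,\alpha^\sharp\rangle=r$.
\end{proof}

\section{Curvature trees}
We recall the terminology of \cite[Section 3]{Erickson}.

\begin{definition}
An element $\Omega\in\ker(\square)_+$ has the \emph{Kruglikov--The property} if $\im\Omega\subseteq\fq$ and $\sum_{\mathrm{cyclic}}\Omega(X,\Omega(Y,Z))=0$ for all $X,Y,Z$. It is a \emph{harmonic seed} if, in addition, $K$ is a closed subgroup of a Lie group $J$ such that $J/K$ is simply connected and the Lie algebra of $J$ is the space $\fq$ with the bracket
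\begin{equation}\label{bracket}
[X,Y]_\Omega=[X,Y]-\Omega(X,Y),
\end{equation}
compatibly with the inclusion of $\fk$ and the adjoint action of $K$. The \emph{curvature tree} of $\Omega$ is then the bundle $J\times_KP$ over $J/K$, with the Cartan connection that restricts on $J$ to the Maurer--Cartan form of $J$.
\end{definition}

The group $J$ acts on the tree by automorphisms, and the curvature equals $\Omega$ along $J$, so the tree is regular and normal.

The tree and its $K$-action do not depend on the choice of $J$. To see this, let $\tilde J$ be the simply connected group with Lie algebra \eqref{bracket}. It acts transitively on $J/K$, with stabilizer the connected subgroup $\tilde K$ generated by $\fk$. The tree is therefore $\tilde J\times_{\tilde K}P$, and $k\in K$ acts by the unique automorphism taking $[e,e]$ to $[e,k]$.

\subsection{Trees with a contraction}\label{linear}
Let $\fu$ be the smallest $\ad(\fg_-)$-invariant subspace of $\fg$ containing $\im\Omega$. It is $K$-invariant because $\fg_-$ and $\im\Omega$ are, so it is $Q$-invariant. The following observation is what makes the problem linear.

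\begin{lemma}\label{abelian}
If $\Omega$ is admissible and has a contracting element $\dot c_0$, then $\fu$ is an abelian ideal of $\fq$, spanned by negative root vectors and contained in $\rad\Omega$.
\end{lemma}
\begin{proof}
The space $\fu$ is spanned by root vectors whose roots $\nu$ are obtained from $\zeta$ by subtracting elements of $\Delta^+(\fp_+)$. These roots are negative by Lemma \ref{negative}, so $\fu$ is an ideal of $\fq$. They also satisfy
\[\nu(\dot c_0)\leq\zeta(\dot c_0)=-\beta(\dot c_0)-\gamma(\dot c_0),\]
which rules out $\nu=-\beta$ and $\nu=-\gamma$. Hence $\fu\subseteq\rad\Omega$ by \eqref{support}.

For $X\in\fu$, identity \eqref{cocycle} now reduces to $[X,\Omega(Y,Z)]=0$. Thus the center of $\fu$ contains $\im\Omega$. Being $\ad(\fg_-)$-invariant, the center is all of $\fu$.
\end{proof}

\begin{theorem}\label{tree}
Suppose $\Omega$ is admissible and has a contracting element. Then $\Omega$ is a harmonic seed. Its curvature tree is the bundle $G_-P\to G_-$ with the connection \eqref{omega} below, and $K$ acts on it by left multiplication in $G$.
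\end{theorem}
\begin{proof}
\emph{A primitive.} Put $\fu_-=\fu\cap\fg_-$, so that $\fu=\fu_-\oplus(\fu\cap\fk)$, and consider
\[B=Q/\exp(\fu)K=G_-/\exp(\fu_-).\]
Exponential coordinates identify $B$ with the vector space $\fg_-/\fu_-$, on which $K$ acts linearly. The normal subgroup $\exp(\fu)$ of $Q$ acts trivially on $B$. Let $\pi:G_-P\to G_-P/P=Q/K\to B$ be the natural $Q$-equivariant projection.

On $Q$, take the $\fu$-valued two-form whose value at $q$ on left-invariant fields $X,Y$ is $\Ad_q\Omega(X,Y)$. Its exterior derivative is $\Ad_q$ applied to the left side of \eqref{cocycle}, so it is closed. It kills $\fu+\fk$. It is right-invariant under $K$ because $K$ fixes $\Omega$, and under $\exp(\fu)$ by Cartan's formula. It therefore descends to a closed form $\Phi$ on $B$, with $q^*\Phi=\Ad_q\Phi$ for all $q\in Q$. The radial primitive
\begin{equation}\label{primitive}
A_x(v)=\int_0^1r\,\Phi_{rx}(x,v)\,\dd r
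\end{equation}
of the Poincar\'e lemma satisfies $\dd A=\Phi$, $A_0=0$, and $k^*A=\Ad_kA$ for $k\in K$.

\emph{The connection.} At $g\in G_-P$, define
\begin{equation}\label{omega}
\omega=\omega_G+\Ad_{g^{-1}}\pi^*A.
\end{equation}
Since $\pi$ is $P$-invariant, $\omega$ is $P$-equivariant and reproduces the generators of the $P$-action. On the right translate $Xg$ of $X\in\fg$, it takes the value $\Ad_{g^{-1}}(X+TX)$, where $TX=(\pi^*A)(Xg)$. We have $T\fg\subseteq\fu$ and $T\fu=0$, so $1+T$ is invertible and $\omega$ is a Cartan connection.

As $\fu$ is abelian, \eqref{gauge} shows that the curvature of $\omega$ is $\Ad_{g^{-1}}\pi^*\Phi$. On vectors $v,w$ tangent to $Q$, this equals $\Omega(\omega_G(v),\omega_G(w))$. But along $Q$ the difference $\omega-\omega_G$ takes values in $\fu\subseteq\rad\Omega$. Hence $\omega|_Q$ is $\fq$-valued, and
\begin{equation}\label{structure}
\dd\omega(v,w)+[\omega(v),\omega(w)]=\Omega(\omega(v),\omega(w))\qquad\text{on }Q.
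\end{equation}

\emph{Homogeneity.} For $q\in Q$, the form $\Ad_qA-q^*A$ is closed. Let $f_q:B\to\fu$ be its primitive with $f_q(0)=0$, which depends smoothly on $q$, and put
\[L_q(g)=\exp\big(f_q(\pi(g))\big)\,qg.\]
Since $\pi\circ L_q=q\circ\pi$, this is a $P$-equivariant diffeomorphism of $G_-P$, with inverse $g\mapsto q^{-1}\exp(-f_q(q^{-1}\pi(g)))g$. It maps $Q$ onto $Q$ and $e$ to $q$. The product rule and the commutativity of $\fu$ give
\[L_q^*\omega=\omega_G+\Ad_{(qg)^{-1}}\pi^*(\dd f_q+q^*A)=\omega.\]
Automorphisms are determined by their value at $e$, so the $L_q$ are exactly the automorphisms preserving $Q$. Thus $q*q'=L_q(q')$ makes the manifold $Q$ into a Lie group $J$.

For $k\in K$ we have $f_k=0$, so $L_k$ is left multiplication by $k$. Also $q*k=qk$, by $P$-equivariance. Hence $K$ is a closed subgroup of $J$ with its usual adjoint action on $\fq$, and we have $J/K=G_-$ and $J\times_KP=G_-P$. The form $\omega|_Q$ is left-invariant on $J$ and is the identity at $e$, so it is the Maurer--Cartan form of $J$. Equation \eqref{structure} then says that the bracket of $J$ is \eqref{bracket}. Finally, the Kruglikov--The property holds because $\im\Omega\subseteq\rad\Omega$.
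\end{proof}

\subsection{Trees in general}\label{general}
This subsection proves \cite[Theorems 3.4 and 3.5]{Erickson}. It is independent of Section \ref{linear} and is not used afterward.

\begin{theorem}\label{seed}
If $\Omega\in\ker(\square)_+$ has the Kruglikov--The property and $\im\Omega\subseteq\fb_-$, then $\Omega$ is a harmonic seed.
\end{theorem}
\begin{proof}
In the Jacobi identity for \eqref{bracket}, the terms linear in $\Omega$ cancel by \eqref{cocycle}, and the quadratic terms cancel by the Kruglikov--The property. We obtain a Lie algebra $\fj$ on which $K$ acts by automorphisms.

Let $\fn\subseteq\fk\cap\fb_-$ be the projection of $\im\Omega$ along $\fg_-$. It is $K$-invariant, so $N=\exp(\fn)$ is a closed, simply connected, normal subgroup of $K$, and $\ff=\fg_-\oplus\fn$ is a $K$-invariant ideal of $\fj$. Let $F$ be the simply connected group with Lie algebra $\ff$. Then $K$ acts on $F$, the inclusion $\fn\subseteq\ff$ integrates to a $K$-equivariant homomorphism $\iota:N\to F$, and $h\in N$ acts on $F$ as conjugation by $\iota(h)$.

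For $X\in\fn$, the operator $\ad_X|_\ff$ is nilpotent, and it determines $X$ because $\fg_0$ acts faithfully on $\fg_-$.\footnote{This is the usual convention that $\fg_0$ contains no simple ideal of $\fg$. It can be dropped. The kernel $\fn'$ of the action of $\fn$ on $\fg_-$ is an ideal of $\ff$, and connected normal Lie subgroups of a simply connected group are closed and simply connected. So $\iota$ embeds $N'=\exp(\fn')$ as a closed normal subgroup, and the argument of this paragraph applies to $N/N'\to F/\iota(N')$.} Taking the logarithm therefore expresses $X$ as a polynomial function of $\Ad_{\iota(\exp X)}=e^{\ad_X}|_\ff$. So $\iota$ has a continuous left inverse $F\to N$, and hence is injective with closed image.

In $F\rtimes K$, the elements $\iota(h)^{-1}h$ with $h\in N$ centralize $F$ and are permuted by $K$. They thus form a normal subgroup $D$, which is closed because it is a graph over $N$. Its Lie algebra is the kernel of the surjective $K$-equivariant homomorphism $\ff\rtimes\fk\to\fj$ given by addition. Hence
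\[J=(F\rtimes K)/D\]
has Lie algebra $\fj$. Since $D\cap K=\ker\iota$ is trivial and $DK=\iota(N)K$ is closed, $K$ embeds in $J$ as a closed subgroup. The quotient $J/K=F/\iota(N)$ is simply connected because $N$ is connected.
\end{proof}

\begin{theorem}\label{euclid}
Every admissible $\Omega$ is a harmonic seed with $J/K$ diffeomorphic to $\R^n$.
\end{theorem}
\begin{proof}
By Lemma \ref{negative} and \eqref{support}, we have $\im\Omega\subseteq\fb_-\cap\rad\Omega$, so Theorem \ref{seed} applies. By \eqref{cocycle}, $\rad\Omega$ is a subalgebra of $\fq$. It does not contain $\fb_-$, so it fails to contain $\fg_{-\nu}$ for some simple $\nu$. By \eqref{support}, we may therefore assume that $\beta$ is simple.

Write $\ff=\fg_{-\beta}\oplus\fm\oplus\fn$, where $\fm$ is the sum of the other root spaces in $\fg_-$. Since $\beta$ is simple and $\zeta\neq-\beta$, no bracket in $\ff$ has a component in $\fg_{-\beta}$. Projection thus integrates to a homomorphism from $F$ to the additive group $\fg_{-\beta}$, of which $\exp$ is a section. If $F'$ is its kernel, then $(X,f)\mapsto\exp(X)f$ is a diffeomorphism $\fg_{-\beta}\times F'\to F$, so $F'$ is simply connected. The bracket on its Lie algebra $\fm\oplus\fn$ is the undeformed one, so $F'\cong\exp(\fm)\rtimes N$. Hence $J/K=F/\iota(N)\cong\fg_{-\beta}\times\fm\cong\R^n$.
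\end{proof}

\section{Essential automorphisms on closed non-flat geometries}\label{essential}
\subsection{Compact quotients and holonomy}
We now deduce the main theorem from Theorem \ref{tree}.

\begin{theorem}[Erickson]\label{main}
Let $\Omega$ be admissible of weight $\tau$, with contracting element $\dot c_0$. Suppose that
\[\dot a_0=\alpha^\sharp+R\in\ker\tau\cap\ker\nu_0\]
for some $\alpha,\nu_0\in\Delta^+(\fp_+)$ and $R\in[\fg_0,\fg_0]\cap\fa$. Put $a_t=\exp(t\dot a_0)$ and $c_t=\exp(t\dot c_0)$. For $t_0>0$, let $\mathscr{G}_{t_0}$ be obtained from the curvature tree of $\Omega$ by deleting the fiber over $eK$ and dividing by $c_{t_0\mathbb{Z}}$. Then:
\begin{enumerate}
\item[(a)] $\mathscr{G}_{t_0}$ is a locally homogeneous, regular, normal Cartan geometry of type $(G,P)$ over $S^1\times S^{n-1}$ whose curvature vanishes nowhere;
\item[(b)] each $a_t$ with $t\neq0$ descends to an essential automorphism of $\mathscr{G}_{t_0}$;
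\item[(c)] different values of $t_0$ give non-isomorphic geometries.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{tree}, the tree is $(G_-P,\omega)$, and $a_t,c_t\in K$ act on it by left multiplication. On the base, identified with $\fg_-$ through $\exp$, they act by $\Ad$.

(a) The map $\Ad_{c_t}$ multiplies $\fg_{-\nu}$ by $e^{-t\nu(\dot c_0)}$. Let $S^{n-1}\subset\fg_-$ be the unit sphere of an inner product making the root spaces orthogonal. Every nonzero orbit crosses it exactly once, transversally, so $(t,X)\mapsto\Ad_{c_t}X$ is a diffeomorphism $\R\times S^{n-1}\to\fg_-\setminus\{0\}$. Thus $c_{t_0\mathbb{Z}}$ acts freely and properly, with quotient $S^1\times S^{n-1}$. The remaining properties are local and are inherited from the tree.

(b) The automorphism $a_t$ descends because it commutes with $c_{t_0}$. For nonzero $X\in\fg_{-\nu_0}$, we have $a_t\exp(X)=\exp(X)a_t$. Apply Lemma \ref{scale} at the image of $\exp(X)$ in $\mathscr{G}_{t_0}$.

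(c) The \emph{development} of a path $\sigma:[0,1]\to\mathscr{G}_{t_0}$ is the path $\delta$ in $G$ with $\delta(0)=e$ and $\delta^*\omega_G=\sigma^*\omega$. The set of spectral radii of $\Ad_{\delta(1)}$, as $\sigma$ ranges over all piecewise smooth loops in $\mathscr{G}_{t_0}$, is an isomorphism invariant.

A loop lifts to a path $\tilde\sigma$ in $G_-P\setminus P$ from some $g$ to $c_{mt_0}g$, and every $m\in\mathbb{Z}$ occurs, as the paths $r\mapsto c_{rmt_0}g$ show. Since $\fu$ is abelian, \eqref{omega} and the product rule give
\[\delta(r)=g^{-1}\exp\Big(\int_0^r\tilde\sigma^*\pi^*A\Big)\,\tilde\sigma(r).\]
So $\delta(1)$ is conjugate to $\exp(U)c_{mt_0}$ for some $U\in\fu\subseteq\fb_-$. In a basis of $\fa$-weight vectors ordered by height, $\Ad_{\exp(U)}$ is unitriangular and $\Ad_{c_{mt_0}}$ is diagonal. The invariant is therefore
\[\{e^{|m|t_0\rho}:m\in\mathbb{Z}\},\qquad\text{where }\rho=\max_{\nu\in\Delta}\nu(\dot c_0)>0,\]
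and this set determines $t_0$.
\end{proof}

\subsection{Finding contracting elements}
The proof of the main theorem is complete. To indicate the scope of the explicit construction, we add that Theorem \ref{tree} covers all admissible $\Omega$ for simple groups of real rank at least three. The sign argument used here appears, for complex and split groups, in \cite{The}. For choices of $\Omega$, $\dot a_0$, and $\dot c_0$ together, see \cite{Erickson,Aldape}.

\begin{proposition}
If $\fg$ is simple of real rank at least three, then every admissible $\Omega$ has a contracting element.
\end{proposition}
\begin{proof}
Choose positive roots for $\fg_{\mathbb{C}}$ compatibly with $\Delta^+$. Repeatedly applying to $\Omega$ negative root vectors that centralize $\fa$, we reach a lowest weight vector for $(\fg_0)_{\mathbb{C}}$ whose weight restricts to $\tau$. By Kostant's theorem \cite[Theorem 3.3.5]{CS}, such a weight is $-\mu$ plus a combination of two simple roots, where $\mu$ is the highest root of a simple ideal of $\fg_{\mathbb{C}}$.

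Each simple root restricts to zero or to a simple restricted root, while $\mu|_\fa$ has a positive coefficient on every simple restricted root. So $\tau(H)<0$ for some member $H$ of the basis of $\fa$ dual to the simple restricted roots. As $\tau(\Egr)>0$, the element $\tau(\Egr)H-\tau(H)\Egr$ is contracting.
\end{proof}

\section{An example}\label{example}
Consider projective structures, so that $G=\mathrm{PGL}_m\R$ with $m>3$ and $P$ is the stabilizer of a line. In terms of matrix units, write elements of $\fg_-$ as $X=\sum_{i=2}^mx_iE_{i1}$. The lowest weight vector used in \cite[Section 5.1]{Erickson} is $\Omega=\dd x_2\wedge\dd x_3\otimes E_{m2}$. Here $\fu$ is spanned by $E_{m2}$ and $E_{m1}$, and
\[\Phi=\dd x_2\wedge\dd x_3\otimes(E_{m2}-x_2E_{m1}).\]
With $\phi=x_2\,\dd x_3-x_3\,\dd x_2$, formula \eqref{primitive} gives $A=\phi\otimes(\frac12E_{m2}-\frac13x_2E_{m1})$. The connection of the curvature tree is thus determined by
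\[\omega|_{G_-}=\sum_{i=2}^m\dd x_i\otimes E_{i1}+\phi\otimes\big(\tfrac12E_{m2}+\tfrac16x_2E_{m1}\big),\]
and one checks directly that $\dd\omega+\omega\wedge\omega=\Omega$ on $G_-$. Up to rescaling the parameter of $a_t$, the flows
\begin{align*}
c_t(x)&=(e^{-t}x_2,\dots,e^{-t}x_{m-1},e^{-3t}x_m),\\
a_t(x)&=(x_2,e^{-t}x_3,\dots,e^{-t}x_m)
\end{align*}
satisfy the hypotheses of Theorem \ref{main}. We obtain pairwise distinct non-flat projective structures on $S^1\times S^{m-2}$ on which $a_t$ is essential for $t\neq0$.

\end{document}
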